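\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A Characterization of Polynomial Convexity in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $q$-polynomially convex hull of a compact set in $\C^n$ equals its hull with respect to the smooth functions whose Levi form has at most $q$ negative eigenvalues. For $q=0$ this is Oka's theorem. As a consequence, every compact set with a Stein neighborhood basis, and every compact totally real immersion, is rationally convex in codimension two: each point outside the set is a common zero of two polynomials that have no common zero on the set.
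\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This paper describes, in terms of the Levi form, the points that can be separated from a compact set by a polynomial along a fiber of a polynomial map to $\C^q$. A smooth real function is called \emph{$q$-plurisubharmonic} if its Levi form has at most $q$ negative eigenvalues at every point. A smooth complex function $f$ is called \emph{$q$-holomorphic} if $\bar\partial f\wedge(\partial\bar\partial f)^q=0$.

\begin{theorem}\label{th:1}
Let $K\subset\C^n$ be compact, $a\in\C^n$ and $0\le q\le n-1$. The following are equivalent:
\begin{enumerate}[(i)]
\item There are a polynomial map $P:\C^n\to\C^q$ and a polynomial $Q$ such that $P(a)=0$, $Q(a)=1$ and $|Q|<1$ on $K\cap P^{-1}(0)$;
\item There is a smooth $q$-holomorphic function $f$ on $\C^n$ with $|f(a)|>\max_K|f|$;
\item There is a smooth $q$-plurisubharmonic function $\varphi$ on $\C^n$ with $\varphi(a)>\max_K\varphi$.
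\end{enumerate}
\end{theorem}

The points $a$ for which (i) fails form the \emph{$q$-polynomially convex hull} $\widehat K_q$ of Basener \cite{Ba2}. For $q=0$ this is the polynomial hull, and Theorem~\ref{th:1} is the classical consequence of Oka's solution of the Levi problem. For $q\ge1$, hulls of these three kinds have been studied since the 1970s; see \cite{Ba1,Ba2,HM,Sl,LS,PZ}. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are elementary and known. Our contribution is (iii)$\Rightarrow$(i), which to our knowledge is new for $1\le q\le n-2$. The usual linear methods do not give it: $q$-plurisubharmonic functions are not closed under addition, and the $\bar\partial$-theory attached to them produces cohomology classes rather than functions.

We deduce Theorem~\ref{th:1} from the following extension of Bremermann's approximation theorem.

\begin{theorem}\label{th:2}
Let $\varphi$ be a smooth $q$-plurisubharmonic function on a Stein manifold $X$ of dimension $n>q$. For every compact $K\subset X$ and every $\ee>0$ there are finitely many holomorphic maps $P_j:X\to\C^q$, holomorphic functions $Q_j$ on $X$ and positive integers $m_j$ such that
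\[
\Big|\,\varphi-\max_j\Big(\frac1{m_j}\log|Q_j|-|P_j|^2\Big)\Big|<\ee\quad\text{on }K.
\]
If $X=\C^n$, then $P_j$ and $Q_j$ can be taken to be polynomial.
\end{theorem}

Our motivation comes from rational convexity. A compact set $K$ is rationally convex if every point outside $K$ is a zero of a polynomial with no zeros on $K$. This is a rigid condition. By Duval \cite{Du} and Duval--Sibony \cite{DS1}, a compact totally real submanifold satisfies it exactly when it is isotropic for some K\"ahler form. Gayet \cite{Ga} treated Lagrangian immersions with transverse double points. Mitrea \cite{Mi} characterized the rationally convex ones among the locally polynomially convex totally real immersions with finitely many self-intersections. There are also symplectic obstructions for strictly pseudoconvex domains \cite{Ne,CE}.

One may ask what remains of these obstructions if hypersurfaces are replaced by varieties of higher codimension; hulls of this type are considered in \cite{LS,DS2}. If (i) holds, then the map $(P,Q-1):\C^n\to\C^{q+1}$ vanishes at $a$ and nowhere on $K$. The next two results show that the obstructions disappear as soon as a second polynomial is allowed. In both of them $1\le q\le n-1$.

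\begin{corollary}\label{cor:1}
Let $\Omega\subset\C^n$ be an open set with a smooth $(q-1)$-plurisubharmonic exhaustion function. Then $\widehat K_q\subset\Omega$ for every compact $K\subset\Omega$. In particular, if $\Omega$ is pseudoconvex, $K\subset\Omega$ is compact and $a\notin\Omega$, then there are two polynomials that vanish at $a$ and have no common zero on $K$.
\end{corollary}

\begin{corollary}\label{cor:2}
Let $S$ be a smooth compact manifold, possibly with boundary, and let $\iota:S\to\C^n$ be a smooth immersion whose tangent spaces contain no complex subspace of dimension $q$. Then $K=\iota(S)$ satisfies $\widehat K_q=K$. In particular, if $\iota$ is totally real, then every point outside $\iota(S)$ is a common zero of two polynomials that have no common zero on $\iota(S)$.
\end{corollary}

Corollary~\ref{cor:2} assumes nothing about isotropy, local polynomial convexity or the self-intersections. Section~\ref{sec:7} shows that the number $q+1$ of polynomials is optimal in both corollaries, and that Theorem~\ref{th:1} fails if $\varphi$ is only upper semicontinuous.

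The closest earlier result is due to Drinovec Drnov\v sek and Forstneri\v c \cite{DF}, who built on work of Dor \cite{Do}. They map $d$-dimensional strictly pseudoconvex domains properly into an $n$-manifold that has an exhaustion function with $r$ positive Levi eigenvalues. They need either $r\ge2d$, or $r\ge d+1$ and no critical points of index greater than $2(n-d)$; see \cite{FSS} for the role of the critical points. For a general function as in (iii), this gives analytic subvarieties of dimension at most $(n-q)/2$. Theorem~\ref{th:1} gives algebraic ones of dimension at least $n-q-1$, cut out by $q+1$ equations.

In another direction, Basener \cite{Ba1} proved that strictly $q$-pseudoconvex domains are locally $q$-holomorphically convex. Ioni\c t\u a and Preda \cite{IP} proved a global statement with $q$ replaced by $q+1$. Theorem~\ref{th:2} removes this loss for sublevel sets of globally defined functions (Remark~\ref{rem:1}).

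The proof takes place in $\C^n\times\C$, where the function $\varphi(z)-\re w$ has no critical points. In Section~\ref{sec:4} we push the boundary of an $(n-q)$-dimensional holomorphic patch across the level sets of functions of this form. The idea of pushing a boundary along Levi-positive directions is taken from \cite{FG,Do,DF}, and the localization is Grauert's bump method. Our pushing step is different from the one in those papers, and is proved in full. We shrink the source to an analytic polyhedron, in the spirit of Bishop \cite{Bi}, and solve the resulting approximate Riemann--Hilbert problem explicitly with theta functions. In Section~\ref{sec:5} the extra coordinate $w$ produces the polynomial $Q$, and the Zariski closure of the projection of the patch to $\C^n$ produces $P$. The elementary implications are recalled in Section~\ref{sec:3}, and the corollaries are proved in Section~\ref{sec:6}.

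\section{Preliminaries}\label{sec:2}

Throughout, ``smooth'' means $\mathcal C^\infty$ and $|\cdot|$ is the Euclidean norm. For a smooth real function $\varphi$ on an open set in $\C^n$ we write
\[
\Lev_\varphi(z;v)=\sum_{j,k}\frac{\partial^2\varphi(z)}{\partial z_j\partial\bar z_k}v_j\bar v_k,\qquad
\Lambda_\varphi(z;v)=2\sum_j\frac{\partial\varphi(z)}{\partial z_j}v_j+\sum_{j,k}\frac{\partial^2\varphi(z)}{\partial z_j\partial z_k}v_jv_k .
\]
Taylor's formula reads
\begin{equation}\label{eq:taylor}
\varphi(z+v)=\varphi(z)+\re\Lambda_\varphi(z;v)+\Lev_\varphi(z;v)+O(|v|^3).
\end{equation}
The function $\varphi$ is $q$-plurisubharmonic exactly when, at each point, $\Lev_\varphi$ is nonnegative on some complex subspace of codimension at most $q$. It is \emph{strictly $q$-plurisubharmonic} if $\Lev_\varphi$ is positive definite on such a subspace. Both properties are preserved by adding a smooth plurisubharmonic function.

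We use three classical facts.

\begin{enumerate}[(A)]
\item The polynomial hull of a compact set in $\C^p$ equals its hull with respect to the continuous plurisubharmonic functions on $\C^p$. A polynomially convex compact set $L$ has a basis of neighborhoods $\{\rho\le0\}$, where $\rho$ is a smooth strictly plurisubharmonic exhaustion function of $\C^p$ with regular value $0$. We call such sets \emph{regular}; they are polynomially convex. Functions holomorphic near $L$ are uniform limits on $L$ of polynomials (Oka--Weil). See \cite[Sections 2.6, 2.7, 4.3]{Ho}.

\item If $L$ is regular and $\zeta_0\in\partial L$, there is a function holomorphic near $L$ that equals $1$ at $\zeta_0$ and has modulus less than $1$ on $L\setminus\{\zeta_0\}$ \cite{Ro}.

\item If $v$ is a continuous plurisubharmonic function on a pseudoconvex open set $G\subset\C^p$, then on each compact subset of $G$ it is a uniform limit of maxima of finitely many functions $\frac1m\log|g|$, with $g$ holomorphic on $G$ and $m$ a positive integer \cite{Br,Si}.
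\end{enumerate}

The first lemma cuts off a small cap of a regular set by a hypersurface that is a quadric in suitable polynomial coordinates.

\begin{lemma}\label{lem:cap}
Let $L\subset\C^p$ be regular, $\zeta_0\in\partial L$, and let $O$ be a neighborhood of $\zeta_0$. There are a polynomial $\lambda$ on $\C^p$ and a complex affine map $\mu:\C^p\to\C^{p-1}$ such that $u=\re\lambda+|\mu|^2$ has the following properties: $u(\zeta_0)>0$, the set $T=L\cap\{u\ge-1\}$ lies in $O$, and $(\lambda,\mu)$ is injective on $T$.
\end{lemma}

\begin{proof}
By (B) there is a function $\lambda_0$, holomorphic near $L$, with $\lambda_0(\zeta_0)=0$ and $\re\lambda_0<0$ on $L\setminus\{\zeta_0\}$. Hopf's lemma gives $d\lambda_0(\zeta_0)\neq0$. Choose an affine map $\mu_0$ with $\mu_0(\zeta_0)=0$ such that $(\lambda_0,\mu_0)$ is biholomorphic near $\zeta_0$. Shrink $O$ to an open ball such that this map is biholomorphic on a neighborhood of $\overline O$.

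Let $\eta>0$ satisfy $\re\lambda_0\le-4\eta$ on $L\setminus O$. After multiplying $\mu_0$ by a small constant, $|\mu_0|^2<\eta$ on $L$. We may assume that $\overline O$ lies in the interior of a regular neighborhood of $L$ near which $\lambda_0$ is holomorphic. By (A) there is then a polynomial $\lambda_1$ such that $|\lambda_1-\lambda_0|<\eta$ on $L$ and $(\lambda_1,\mu_0)$ is injective on $O$. Put $\lambda=1+\lambda_1/\eta$ and $\mu=\mu_0/\sqrt\eta$. Then $u(\zeta_0)>0$, and $u<-1$ on $L\setminus O$.
\end{proof}

\begin{lemma}\label{lem:theta}
For every $p\ge1$ there are an entire map $\theta:\C^{p-1}\to\C^p$ and a constant $C_0\ge1$ such that
\[
C_0^{-1}e^{|\xi|^2}\le|\theta(\xi)|\le C_0e^{|\xi|^2},\qquad\xi\in\C^{p-1}.
\]
\end{lemma}

\begin{proof}
For $p=1$ take $\theta=1$. In general, let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\Z+i\Z$. The function $|\sigma(x)|e^{-\pi|x|^2/2}$ is doubly periodic, and the entire functions $\sigma^2$ and $\sigma^2\wp$ have no common zero. Let $\theta_0(\xi)\in\C^p$ be the vector of coefficients of the polynomial
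\[
t\mapsto\prod_{j=1}^{p-1}\big(\sigma(\xi_j)^2+t\,\sigma(\xi_j)^2\wp(\xi_j)\big).
\]
No factor is the zero polynomial, so $\theta_0$ has no zeros. The positive continuous function $|\theta_0(\xi)|e^{-\pi|\xi|^2}$ is periodic under $(\Z+i\Z)^{p-1}$. Take $\theta(\xi)=\theta_0(\xi/\sqrt\pi)$.
\end{proof}

\section{The Necessary Condition for $q$-Polynomial Convexity}\label{sec:3}

The following is known (compare \cite{Ba1,Ba2,HM}). We include the short proof.

\begin{proposition}\label{prp:1}
In Theorem~\ref{th:1}, \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} implies \textup{(iii)}.
\end{proposition}

\begin{proof}
Assume (i) and put $f=Qe^{-C|P|^2}$. The forms $\bar\partial f$ and $\partial\bar\partial f$ lie in the ideal generated by $d\overline P_1,\dots,d\overline P_q$. A product of $q+1$ such forms vanishes, so $f$ is $q$-holomorphic. The map $P$ has no zeros on the compact set $K\cap\{|Q|\ge1\}$. Hence $\max_K|f|<1=f(a)$ for large $C$.

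Assume (ii), and multiply $f$ by a constant so that $f(a)>0$. Applying $\partial$ to the equation for $f$ gives $(\partial\bar\partial f)^{q+1}=0$. Thus the matrix $(\partial^2f/\partial z_j\partial\bar z_k)$ has rank at most $q$. The vectors $v$ with $\sum_jv_j\,\partial^2f/\partial z_j\partial\bar z_k=0$ for all $k$ form a subspace of codimension at most $q$, on which the Levi form of $\re f$ vanishes. So $\varphi=\re f$ satisfies (iii).
\end{proof}

\section{The Construction of a Polynomial Map}\label{sec:4}

In this section $p=n-q\ge1$, and $\B$ is the closed unit ball of $\C^p$. We prove the analytic core of the paper.

\begin{proposition}\label{prp:2}
Let $\varphi$ be a smooth strictly $q$-plurisubharmonic exhaustion function on $\C^n$ with $\varphi(a)=0$. Let $B\subset\C^n$ be an open ball and let $\ee,R>0$. There are a compact set $L\subset\C^p$ containing $0$ in its interior and a polynomial map $(f,h):\C^p\to\C^n\times\C$ such that $f(0)=a$, $h(0)=0$ and
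\begin{enumerate}[(a)]
\item $\re h<\varphi\circ f+\ee$ on $L\cap f^{-1}(\overline B)$;
\item $\re h<-R$ on $\partial L\cap f^{-1}(\overline B)$.
\end{enumerate}
\end{proposition}

The proof needs three lemmas. Given a polynomial $\lambda$ on $\C^p$ and an affine map $\mu:\C^p\to\C^{p-1}$, put $u=\re\lambda+|\mu|^2$. For each positive integer $N$ define the entire map
\begin{equation}\label{eq:gN}
g_N=e^{N\lambda}\,\theta(\sqrt N\mu):\C^p\to\C^p .
\end{equation}
Lemma~\ref{lem:theta} gives
\begin{equation}\label{eq:size}
C_0^{-1}e^{Nu}\le|g_N|\le C_0e^{Nu}.
\end{equation}
The first lemma says that a nonconstant monomial in $g_N$ stays almost holomorphic when it is multiplied by an arbitrary continuous function.

\begin{lemma}\label{lem:approx}
Let $L\subset\C^p$ be compact, and suppose that $(\lambda,\mu)$ is injective on $L\cap\{u=0\}$. Let $b:L\to\C$ be continuous, let $\alpha\neq0$ be a multi-index and let $\ee>0$. For every sufficiently large $N$ there is an entire function $G$ such that
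\[
|G-b\,g_N^\alpha|<\ee\quad\text{on }L\cap\{|g_N|\le1\}.
\]
\end{lemma}

\begin{proof}
On $\{u=0\}$ we have $\bar\lambda=-\lambda-2|\mu|^2$. By the Stone--Weierstrass theorem, the polynomials in $\lambda,\mu,\bar\mu$ are therefore dense in the continuous functions on $L\cap\{u=0\}$. So there are a finite sum $b_0=\sum_\nu c_\nu\bar\mu^\nu$, with holomorphic polynomials $c_\nu$ on $\C^p$, and a number $\eta>0$ such that $|b-b_0|<\ee/2$ on $L\cap\{|u|\le\eta\}$.

By \eqref{eq:size}, for large $N$ we have $u\le\eta$ on $\{|g_N|\le1\}$, and $g_N\to0$ uniformly on $\{u\le-\eta\}$. Since $\alpha\ne0$, it follows that for large $N$
\begin{equation}\label{eq:b0}
|b-b_0|\,|g_N^\alpha|<\ee/2\quad\text{on }L\cap\{|g_N|\le1\}.
\end{equation}

We now replace multiplication by $\bar\mu$ with differentiation, as in the Bargmann--Fock space. Let $k=|\alpha|$ and $\Theta=\theta^\alpha$. For fixed $\xi\in\C^{p-1}$ write
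\[
\Theta(\xi+x)=e^{2k\,x\cdot\bar\xi}\,\Theta_\xi(x),\qquad x\cdot\bar\xi=\sum_jx_j\bar\xi_j .
\]
The function $\Theta_\xi$ is entire and satisfies $|\Theta_\xi(x)|\le C_0^ke^{k|\xi|^2}e^{k|x|^2}$. Cauchy's estimates bound each derivative of $\Theta_\xi$ at $0$ by a constant times $e^{k|\xi|^2}$. Leibniz's rule then gives
\begin{equation}\label{eq:fock}
\big|\partial^\nu\Theta(\xi)-(2k\bar\xi)^\nu\Theta(\xi)\big|\le C_\nu(1+|\xi|)^{|\nu|-1}e^{k|\xi|^2},\qquad\nu\neq0,
\end{equation}
with $C_\nu$ independent of $\xi$. Define the entire function
\[
G=\sum_\nu c_\nu\,(2k\sqrt N)^{-|\nu|}\,e^{kN\lambda}\,(\partial^\nu\Theta)(\sqrt N\mu).
\]
By \eqref{eq:fock} with $\xi=\sqrt N\mu$, and by \eqref{eq:size}, we have on $L$
\[
|G-b_0\,g_N^\alpha|\le CN^{-1/2}e^{kNu}\le CC_0^kN^{-1/2}|g_N|^k,
\]
where $C$ does not depend on $N$. Together with \eqref{eq:b0}, this proves the lemma.
\end{proof}

For the next two lemmas we fix an open set $\Omega_*\subset\C^{n+1}$ and a point $y_0\in\Omega_*$. A \emph{patch} is a pair $(L,F)$, where $L\subset\C^p$ is a polynomially convex compact set containing $0$ in its interior, and $F:\C^p\to\C^{n+1}$ is an entire map with $F(0)=y_0$ and $F(L)\subset\Omega_*$. An open set $\Omega\subset\C^{n+1}$ is \emph{attainable} if $F(\partial L)\subset\Omega$ for some patch. An open set that contains an attainable set is attainable. A constant map shows that every open set containing $y_0$ is attainable.

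\begin{lemma}\label{lem:push}
Let $\Omega'\subset\Omega\subset\Omega_*$ be open sets, and let
\[
D(y,t)=y+\sum_{\alpha\ne0}b_\alpha(y)\,t^\alpha,\qquad y\in\Omega,\ t\in\B,
\]
be a finite sum with continuous coefficients $b_\alpha:\Omega\to\C^{n+1}$. Suppose that
\[
D(\Omega\times\B)\subset\Omega,\qquad D(\Omega'\times\B)\subset\Omega',\qquad D(\Omega\times\partial\B)\subset\Omega'.
\]
If $\Omega$ is attainable, then so is $\Omega'$.
\end{lemma}

\begin{proof}
Let $(L,F)$ be a patch with $F(\partial L)\subset\Omega$. The union of $F^{-1}(\Omega)$ and the interior of $L$ is an open neighborhood of $L$ that $F$ maps into $\Omega_*$. Replacing $L$ by a regular neighborhood inside this set, we may assume that $L$ is regular.

By Lemma~\ref{lem:cap} and compactness, there are functions $u_i=\re\lambda_i+|\mu_i|^2$, $1\le i\le m$, and a number $\delta>0$ with the following properties. The open sets $O_i=\{u_i>\delta\}$ cover $\partial L$. Each cap $T_i=L\cap\{u_i\ge-1\}$ lies in $F^{-1}(\Omega)\setminus\{0\}$, and $(\lambda_i,\mu_i)$ is injective on $T_i$.

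We construct patches $(L_j,F_j)$, $0\le j\le m$, with $L_j\subset L$ and
\begin{align}
&F_j(L_j\cap T_i)\subset\Omega\quad\text{for }i=1,\dots,m,\label{eq:ind1}\\
&F_j\Big(\partial L_j\setminus\bigcup_{i>j}O_i\Big)\subset\Omega'.\label{eq:ind2}
\end{align}
The patch $(L_0,F_0)=(L,F)$ satisfies these conditions, and \eqref{eq:ind2} for $j=m$ proves the lemma.

Suppose that $(L_{j-1},F_{j-1})$ is given. Form $g_N$ from $\lambda_j$ and $\mu_j$ by \eqref{eq:gN}, and put
\[
L_j=L_{j-1}\cap\{|g_N|\le1\}.
\]
This set is polynomially convex by (A). By \eqref{eq:size}, $g_N\to0$ uniformly on $L\setminus T_j$, and $L_j\cap O_j=\emptyset$ for large $N$. In particular, for large $N$ we have $|g_N|<1$ on $L\setminus T_j$, so $0$ is an interior point of $L_j$.

By \eqref{eq:ind1}, the maps $b_\alpha\circ F_{j-1}$ are defined on $L_{j-1}\cap T_j$. Extend them to continuous maps $\tilde b_\alpha$ on $L_{j-1}$. Lemma~\ref{lem:approx} gives, for large $N$, an entire map $G$ that is as close as we wish to $\sum_\alpha\tilde b_\alpha g_N^\alpha$ on $L_j$. Since $0\notin T_j$, the value $G(0)$ is small. Put $F_j=F_{j-1}+G-G(0)$. Then $F_j(0)=y_0$, and for any prescribed $\eta>0$ we can arrange that
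\begin{equation}\label{eq:close}
|F_j-D(F_{j-1},g_N)|<\eta\ \text{ on }L_j\cap T_j,\qquad|F_j-F_{j-1}|<\eta\ \text{ on }L_j\setminus T_j .
\end{equation}

For a compact set $E\subset L_{j-1}$ let
\[
E^*=F_{j-1}(E)\cup D\big(F_{j-1}(E\cap T_j)\times\B\big).
\]
This compact set does not depend on $N$ or $\eta$. If $F_{j-1}(E)$ lies in one of the sets $\Omega_*$, $\Omega$, $\Omega'$, then so does $E^*$. By \eqref{eq:close}, so does $F_j(E\cap L_j)$ when $\eta$ is small. Taking $E=L_{j-1}$ shows that $(L_j,F_j)$ is a patch. Taking $E=L_{j-1}\cap T_i$ gives \eqref{eq:ind1}.

To check \eqref{eq:ind2}, let $\zeta\in\partial L_j\setminus\bigcup_{i>j}O_i$. Then also $\zeta\notin O_j$. If $\zeta\in\partial L_{j-1}$, the choice $E=\partial L_{j-1}\setminus\bigcup_{i\ge j}O_i$ gives $F_j(\zeta)\in\Omega'$. Otherwise $|g_N(\zeta)|=1$, and hence $\zeta\in T_j$. Then $F_j(\zeta)$ is within $\eta$ of $D(F_{j-1}(L_{j-1}\cap T_j)\times\partial\B)$, which is a fixed compact subset of $\Omega'$. So \eqref{eq:ind2} holds for small $\eta$.
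\end{proof}

For a smooth real function $\psi$ on $\C^n$, put
\[
\Omega(\psi)=\{(z,w)\in\C^n\times\C:\ \re w<\psi(z)\}.
\]

\begin{lemma}\label{lem:bump}
Let $\psi$ and $\beta$ be smooth real functions on $\C^n$, where $\beta\ge0$ has compact support. Let $A:\C^p\to\C^n$ be an injective linear map. Suppose that for all $s\in[0,3]$ the Levi form of $\psi-s\beta$ is positive definite on $A(\C^p)$ at every point of $\supp\beta$. If $\Omega(\psi)$ is attainable and contained in $\Omega_*$, then $\Omega(\psi-\beta)$ is attainable.
\end{lemma}

\begin{proof}
We may assume $\beta\not\equiv0$. By \eqref{eq:taylor}, after multiplying $A$ by a small constant there is $\gamma>0$ such that
\begin{equation}\label{eq:gain}
(\psi-s\beta)(z+At)\ge(\psi-s\beta)(z)+\re\Lambda_{\psi-s\beta}(z;At)+\gamma|t|^2
\end{equation}
for $z\in\supp\beta$, $s\in[0,3]$ and $t\in\B$. For $y=(z,w)\in\Omega(\psi)$ put
\[
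s(y)=\min\Big\{3,\ \frac{\psi(z)-\re w}{\beta(z)}\Big\},\qquad r(y)=\min\{1,\,3-s(y)\},
\]
with $s(y)=3$ if $\beta(z)=0$. The numerator is positive on $\Omega(\psi)$, so $s$ and $r$ are continuous there. The open sets $\Omega_c=\{y\in\Omega(\psi):s(y)>c\}$ satisfy $\Omega_0=\Omega(\psi)$ and $\Omega_1=\Omega(\psi-\beta)$. Define
\[
D(y,t)=\Big(z+r(y)At,\ \ w+\Lambda_{\psi-s(y)\beta}\big(z;r(y)At\big)\Big),
\]
where $s(y)$ is treated as a constant in forming $\Lambda$. This map has the form required in Lemma~\ref{lem:push}.

Write $D(y,t)=(z',w')$. If $r(y)t=0$, then $D(y,t)=y$. Otherwise $z\in\supp\beta$ and $\psi(z)-s(y)\beta(z)=\re w$, so \eqref{eq:gain} gives
\begin{equation}\label{eq:gain2}
\psi(z')-\re w'\ge s(y)\beta(z')+\gamma\,r(y)^2|t|^2>0 .
\end{equation}
In both cases $D(y,t)\in\Omega(\psi)$ and $s(D(y,t))\ge s(y)$. Thus $D(\Omega_c\times\B)\subset\Omega_c$ for every $c$.

Let $\gamma_0=\min\{1,\gamma/\max\beta\}$ and $|t|=1$. If $s(y)\le2$, then $r(y)=1$, and \eqref{eq:gain2} gives $s(D(y,t))\ge s(y)+\gamma_0$. If $s(y)>2$, then $s(D(y,t))>2$. Hence $D(\Omega_c\times\partial\B)\subset\Omega_{c+\gamma_0}$ for $0\le c\le1$. By Lemma~\ref{lem:push}, for these $c$ the set $\Omega_{c+\gamma_0}$ is attainable whenever $\Omega_c$ is. Starting from $c=0$, finitely many steps show that $\Omega_1$ is attainable.
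\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:2}]
Put $\psi_0=\varphi+\ee$ and $\psi_1=2\varphi-C$, with $C$ so large that $\psi_1<\min\{\psi_0,-R\}$ on $\overline B$. Take
\[
y_0=(a,0),\qquad\Omega_*=\Omega(\psi_0)\cup\Omega(\psi_1).
\]
For $\tau\in[0,1]$ let $\psi_\tau=(1-\tau)\psi_0+\tau\psi_1$. Then $\Omega(\psi_\tau)\subset\Omega_*$, and the Levi form of $\psi_\tau$ is $(1+\tau)\Lev_\varphi$.

The set $\{\psi_1\le\psi_0\}$ is compact, because $\varphi$ is an exhaustion function. Cover it by finitely many open balls $U_1,\dots,U_l$ such that $\Lev_\varphi$ is positive definite on a fixed $p$-dimensional subspace $A_j(\C^p)$ at all points of $\overline U_j$. Choose smooth functions $\beta_j\ge0$ with compact support in $U_j$ such that $\sum_j\beta_j\ge\psi_0-\psi_1$ on $\C^n$. Let $\delta$ be the reciprocal of a large integer. Then, for all $\tau\in[0,1]$ and $s_1,\dots,s_l\in[0,3]$, the Levi form of $\psi_\tau-\delta\sum_is_i\beta_i$ is positive definite on $A_j(\C^p)$ at all points of $\overline U_j$, for each $j$.

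Suppose that $\Omega(\psi_\tau)$ is attainable for some $\tau\le1-\delta$. Apply Lemma~\ref{lem:bump} successively with the bumps $\delta\beta_1,\dots,\delta\beta_l$. It shows that $\Omega(\psi_\tau-\delta\sum_j\beta_j)$ is attainable. Since
\[
\psi_\tau-\delta\sum_j\beta_j\le\psi_\tau-\delta(\psi_0-\psi_1)=\psi_{\tau+\delta},
\]
the set $\Omega(\psi_{\tau+\delta})$ is attainable as well. The set $\Omega(\psi_0)$ contains $y_0$, so by induction $\Omega(\psi_1)$ is attainable.

Let $(L,F)$ be a patch with $F(\partial L)\subset\Omega(\psi_1)$, and let $(f,h)$ be a Taylor polynomial of $F$ at $0$ of high degree. It maps $L$ into $\Omega_*$ and $\partial L$ into $\Omega(\psi_1)$. By the choice of $C$, this gives (a) and (b).
\end{proof}

\section{The Sufficient Condition for $q$-Polynomial Convexity}\label{sec:5}

Both Theorem~\ref{th:2} and the remaining implication of Theorem~\ref{th:1} follow from the next statement.

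\begin{proposition}\label{prp:3}
Let $0\le q\le n-1$, and let $\varphi$ be a smooth strictly $q$-plurisubharmonic exhaustion function on $\C^n$ with $\varphi(a)=0$. For every compact $K\subset\C^n$ and every $\ee>0$ there are a polynomial map $P:\C^n\to\C^q$, a polynomial $Q$ and a positive integer $m$ such that $P(a)=0$, $Q(a)=1$ and
\[
\frac1m\log|Q|<\varphi+4\ee\quad\text{on }K\cap P^{-1}(0).
\]
\end{proposition}

\begin{proof}
For $q=0$ this follows from (C), so let $q\ge1$ and $p=n-q\le n-1$. We may assume that $K$ is a closed ball containing $a$. Choose an open ball $B\supset K$ and $R>0$ with $\varphi\ge-R$ on $\C^n$. Let $L$, $f$ and $h$ be given by Proposition~\ref{prp:2}. We denote by $\C[z]$ and $\C[\zeta]$ the polynomial rings of $\C^n$ and $\C^p$, and by $f^*:\C[z]\to\C[\zeta]$ composition with $f$.

\smallskip
\noindent\textit{Step 1: perturbation of $f$.} Conditions (a) and (b) say that the images of $L$ and $\partial L$ under $(f,h)$ avoid certain closed sets. They therefore persist under perturbations of $f$ that are small on $L$. We make three such perturbations, all of which keep $f(0)=a$. Write $f'=(f_1,\dots,f_p)$.

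First add a small multiple of the identity to $f'$, so that $df'(0)$ is invertible. Next add a small nonzero multiple of $(\zeta_1^k,\dots,\zeta_p^k)$ to $f'$, where $k\ge2$ exceeds the degree of $f'$. Now $f'$ is proper and has finite fibers. Each $\zeta_j^k$ is a multiple of $f_j$ plus a polynomial of lower degree. By induction on the degree, the monomials with all exponents less than $k$ generate $\C[\zeta]$ as a module over $\C[f_1,\dots,f_p]$. Finally, add a small generic linear form to $f_{p+1}$, so that $f_{p+1}\neq a_{p+1}$ at the finitely many nonzero points of the fiber of $f'$ through $0$.

After this, $f$ is proper, $f^{-1}(a)=\{0\}$, the differential $df(0)$ is injective, and $f^*$ makes $\C[\zeta]$ a finitely generated $\C[z]$-module.

\smallskip
\noindent\textit{Step 2: a polynomial on $\C^p$.} The open set $G=f^{-1}(B)$ is pseudoconvex. Define
\[
v=\max\{\re h,-R\}\ \text{ on }G\cap L,\qquad v=-R\ \text{ on }G\setminus L .
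\]
By (b), $v=-R$ near $G\cap\partial L$. Hence $v$ is continuous and plurisubharmonic on $G$. We have $v(0)=0$, and $v<\varphi\circ f+\ee$ by (a) and the choice of $R$.

The set $f^{-1}(K)$ is compact and polynomially convex, and it contains $0$. By (C) and the Oka--Weil theorem, there are a polynomial $g$ on $\C^p$ and a positive integer $m_0$ such that $\frac1{m_0}\log|g|<v+\ee$ on $f^{-1}(K)$ and $\frac1{m_0}\log|g(0)|>-\ee$. After dividing $g$ by $g(0)$, we have
\begin{equation}\label{eq:g}
g(0)=1,\qquad\frac1{m_0}\log|g|<\varphi\circ f+3\ee\quad\text{on }f^{-1}(K).
\end{equation}

\smallskip
\noindent\textit{Step 3: construction of $P$ and $Q$.} Let $\mathfrak m\subset\C[z]$ be the maximal ideal of $a$. By Step~1, $f^*\mathfrak m$ generates the maximal ideal of $0$ in $\C[\zeta]$. So the finitely generated $\C[z]$-module $M=\C[\zeta]/f^*\C[z]$ satisfies $\mathfrak mM=M$. Nakayama's lemma gives a polynomial $c$ with $c(a)=1$ and $cM=0$, that is,
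\begin{equation}\label{eq:cond}
(c\circ f)\,\C[\zeta]\subset f^*\C[z].
\end{equation}

Let $I=\ker f^*$. Since $f$ is a finite morphism, $V=f(\C^p)$ is the zero set of $I$. By \eqref{eq:cond}, $f$ is an isomorphism of $\{c\circ f\ne0\}$ onto $V\cap\{c\neq0\}$. Thus $V$ is smooth of codimension $q$ at $a$, and in the local ring at $a$ the ideal $I$ is generated by $q$ of its elements $P_1,\dots,P_q$. Clearing denominators, we find a polynomial $c'$ with $c'(a)=1$ and $c'I\subset(P_1,\dots,P_q)$. Put $P=(P_1,\dots,P_q)$. Then $P(a)=0$, and $c'$ vanishes on $P^{-1}(0)\setminus V$.

By \eqref{eq:cond}, for each $j\ge1$ there is a polynomial $Q_j$ with $Q_j\circ f=(c\circ f)\,g^j$. Put $Q=c'Q_j$ and $m=jm_0$. Then $Q(a)=1$ and $Q=0$ on $P^{-1}(0)\setminus V$. By \eqref{eq:g},
\[
|Q|\le e^{m(\varphi+3\ee)}\max_K|cc'|\quad\text{on }K\cap V.
\]
For large $j$ this gives the required inequality.
\end{proof}

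\begin{proof}[Proof of Theorem~\ref{th:2}]
Embed $X$ as a closed submanifold of some $\C^d$, using the identity if $X=\C^n$. We first find a smooth strictly $q$-plurisubharmonic exhaustion function $\tilde\varphi$ on $\C^d$ with $|\tilde\varphi-\varphi|<\ee/2$ on $K$.

For small $\eta>0$, let $\varphi_1$ be a smooth extension to $\C^d$ of $\varphi+\eta|z|^2$. Its restriction to $X$ is strictly $q$-plurisubharmonic. Let $B$ be a closed ball centered at $0$ that contains $K$ in its interior. By Cartan's Theorem~A, there are entire functions $\gamma_1,\dots,\gamma_k$ that vanish on $X$ and generate its ideal sheaf at each point of $B$. Put
\[
\rho=\sum_j|\gamma_j|^2+\sum_{i,j}|z_i\gamma_j|^2 .
\]
The Levi form of $\rho$ is nonnegative. It is positive definite on $B\setminus X$, and its kernel at $x\in B\cap X$ is $T_xX$. At such a point $x$, take a subspace of codimension $q$ in $T_xX$ on which $\Lev_{\varphi_1}$ is positive definite, and add to it a complement of $T_xX$ in $\C^d$. On the resulting subspace $\Lev_{\varphi_1}+C\Lev_\rho$ is positive definite for large $C$. By compactness, $\varphi_1+C\rho$ is strictly $q$-plurisubharmonic on $B$ for one large $C$. Let $\tilde\varphi=\varphi_1+C\rho+\chi(|z|^2)$. Here $\chi$ is smooth, convex and nondecreasing, $\chi(|z|^2)=0$ on $K$, and $\chi$ grows so fast that $\tilde\varphi$ is an exhaustion function that is strictly plurisubharmonic outside $B$.

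Fix $a\in K$. Apply Proposition~\ref{prp:3} to $\tilde\varphi-\tilde\varphi(a)$ with $\ee/8$ in place of $\ee$, and multiply $Q$ by $e^{m\tilde\varphi(a)}$. The map $P$ has no zeros on the compact set $K\cap\{|Q|\ge e^{m(\tilde\varphi+\ee/2)}\}$. After multiplying $P$ by a large constant, the function
\[
\psi_a=\frac1m\log|Q|-|P|^2
\]
therefore satisfies $\psi_a<\tilde\varphi+\ee/2$ on $K$. Also $\psi_a(a)=\tilde\varphi(a)$, so $\psi_a>\tilde\varphi-\ee/2$ on a neighborhood of $a$. Finitely many of these neighborhoods cover $K$. The maximum of the corresponding functions $\psi_a$ is within $\ee$ of $\varphi$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Proposition~\ref{prp:1}, it remains to prove that (iii) implies (i). Apply Theorem~\ref{th:2} on $K\cup\{a\}$ with $2\ee<\varphi(a)-\max_K\varphi$. For an index $j$ that attains the maximum at $a$, the function $\frac1{m_j}\log|Q_j|-|P_j|^2$ is larger at $a$ than at any point of $K$. Hence $P=P_j-P_j(a)$ and $Q=Q_j/Q_j(a)$ satisfy (i).
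\end{proof}

\begin{remark}\label{rem:1}
Let $\varphi$ be a smooth $q$-plurisubharmonic function on a Stein manifold $X$ of dimension $n>q$. The functions $Q_je^{-m_j|P_j|^2}$ from Theorem~\ref{th:2} are $q$-holomorphic. So the $q$-holomorphic hull of a compact set $K\subset X$ lies in $\{\varphi\le\max_K\varphi\}$. It is also a closed subset of the holomorphic hull of $K$, and hence compact. Therefore every sublevel set $\{\varphi<c\}$ is $q$-holomorphically convex. We do not settle the corresponding question of \cite{Ba1,IP} for domains whose defining function is $q$-plurisubharmonic only near the boundary.
\end{remark}

\section{Pseudoconvex Domains and Totally Real Immersions}\label{sec:6}

Both corollaries rest on one observation: making a locally defined function constant outside a compact set costs at most one Levi eigenvalue.

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Let $\rho$ be the exhaustion function and let $c=\max_K\rho$. Choose a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,c]$ and to $1$ on $[c+1,\infty)$. Put $\varphi=\chi\circ\rho$ on $\Omega$ and $\varphi=1$ elsewhere. Then $\varphi$ is smooth on $\C^n$ and constant outside a compact subset of $\Omega$. On $\Omega$,
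\[
\Lev_\varphi=\chi'(\rho)\Lev_\rho+\chi''(\rho)|\partial\rho|^2 .
\]
At each point $\Lev_\rho$ is nonnegative on a subspace of codimension at most $q-1$, and $\Lev_\varphi$ is nonnegative on the intersection of that subspace with $\ker\partial\rho$. So $\varphi$ is $q$-plurisubharmonic. Since $\varphi=0$ on $K$, Theorem~\ref{th:1} applies to every $a\notin\Omega$.

A pseudoconvex open set has a smooth plurisubharmonic exhaustion function. In that case we take $q=1$, and the two polynomials are $P$ and $Q-1$.
\end{proof}

For immersions we treat the local branches one at a time.

\begin{lemma}\label{lem:branch}
Let $\varphi$ be a smooth strictly $q$-plurisubharmonic function on $\C^n$, let $E$ be compact and let $a\notin E$. Suppose that $E$ is the zero set of a smooth, strictly $(q-1)$-plurisubharmonic function $\rho\ge0$ defined near $E$. Then there is a smooth strictly $q$-plurisubharmonic function $\varphi'\le\varphi$ on $\C^n$ with $\varphi'(a)=\varphi(a)$ and $\varphi'<0$ on $E$.
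\end{lemma}

\begin{proof}
At points of $E$ we have $\Lev_\rho\ge0$, since $\rho$ has a minimum there. By compactness there are $A,\eta>0$ and a compact neighborhood $W$ of $E$, with $a\notin W$, such that at each point of $W$:
\begin{enumerate}[(1)]
\item for $s\ge A$, the form $\Lev_\varphi+s\Lev_\rho$ is positive definite on a subspace of codimension $q-1$;
\item $|\partial\rho(v)|^2\le A\rho|v|^2$ for all $v$;
\item for $0\le s\le A$, the form $\Lev_\varphi+s\Lev_\rho-\eta|\cdot|^2$ is positive definite on a subspace of codimension $q$.
\end{enumerate}
Here (2) is the usual gradient bound for a nonnegative smooth function. We choose $A$ first, then $\eta$, and then shrink $W$ to obtain (3).

Let $0<\delta<\min_{\partial W}\rho$. Choose a smooth function $\kappa\ge0$ on $[0,\infty)$ that vanishes on $[\delta,\infty)$ and satisfies
\[
At|\kappa'(t)|\le\eta\ \text{ whenever }\kappa(t)<A,\qquad\int_0^\infty\kappa(t)\,dt>\max_E\varphi .
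\]
Such a function exists because $\int_0^\delta dt/t$ diverges: as $t$ decreases from $\delta$, we let $\kappa$ rise slowly until it exceeds $A$, and then as fast as needed. Put
\[
\varphi'=\varphi-\int_\rho^\infty\kappa(t)\,dt\ \text{ on }W,\qquad\varphi'=\varphi\ \text{ outside }W.
\]
This function is smooth, and $\Lev_{\varphi'}=\Lev_\varphi+\kappa(\rho)\Lev_\rho+\kappa'(\rho)|\partial\rho|^2$ on $W$. Where $\kappa(\rho)\ge A$, this form is positive definite on the intersection of $\ker\partial\rho$ with the subspace in (1). Where $\kappa(\rho)<A$, the last term is at least $-\eta|\cdot|^2$ by (2), and (3) applies. So $\varphi'$ is strictly $q$-plurisubharmonic. The other properties are immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Let $a\notin\iota(S)$. If $S$ has a boundary, extend $\iota$ slightly across it; the condition on the tangent spaces is open. Each $x\in S$ has a neighborhood that $\iota$ embeds as a closed submanifold $\Sigma$ of a small open ball centered at $\iota(x)$, and we may assume that this ball omits $a$. Let $r>0$ be smaller than its radius. The compact set $E=\Sigma\cap\{|z-\iota(x)|\le r\}$ is the zero set, near $E$, of the smooth function
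\[
\rho(z)=\dist(z,\Sigma)^2+\chi(|z-\iota(x)|^2),
\]
where $\chi\ge0$ is smooth, convex and vanishes exactly on $(-\infty,r^2]$.

At $z\in\Sigma$, the Levi form of $\dist(\cdot,\Sigma)^2$ is $\frac12(|\pi v|^2+|\pi(iv)|^2)$, where $\pi$ is the orthogonal projection onto the normal space of $\Sigma$. Its kernel is the largest complex subspace of $T_z\Sigma$, which has dimension at most $q-1$. So $\rho$ is strictly $(q-1)$-plurisubharmonic near $E$.

Finitely many such sets $E$ cover $\iota(S)$. Start from $\varphi=1+|z|^2$ and apply Lemma~\ref{lem:branch} to each of them in turn. The result is a smooth $q$-plurisubharmonic function that is positive at $a$ and negative on $\iota(S)$. Theorem~\ref{th:1} completes the proof.
\end{proof}

\section{Examples}\label{sec:7}

\subsection{The Number of Polynomials is Optimal}
The following is a variant of Wermer's example \cite{We}. For $q\ge1$ let
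\[
S=\big\{\big(x,\ 1-|x|^2,\ (1-|x|^2)\bar x_1\big):\ x\in\C^q,\ |x|\le1\big\}\subset\C^{q+2}.
\]
The form $\bar\partial(1-|x|^2)$ vanishes only at $x=0$, and there $\bar\partial((1-|x|^2)\bar x_1)=d\bar x_1$. So no tangent space of $S$ is complex. These spaces have real dimension $2q$, and hence they contain no complex subspace of dimension $q$. The origin is not in $S$. By Corollary~\ref{cor:2}, some polynomial map to $\C^{q+1}$ vanishes at the origin and nowhere on $S$.

No polynomial map $H$ to $\C^q$ has this property. Indeed, $\partial S$ is the unit sphere of $\C^q\times\{0\}$. If $H$ has no zeros on the ball $S$, then $H/|H|$ has degree zero on that sphere. This degree counts the zeros of the holomorphic map $x\mapsto H(x,0,0)$ in the unit ball, with positive multiplicities. So $H(0)\neq0$.

Let $\Sigma$ be the same graph taken over all of $\C^q$, and let $\rho=\dist(\cdot,\Sigma)^2+\chi(|x|^2)$, with $\chi$ as in the last proof for $r=1$. For small $\delta>0$, the neighborhood $\{\rho<\delta\}$ of $S$ omits the origin and has the $(q-1)$-plurisubharmonic exhaustion function $-\log(\delta-\rho)$. So $q+1$ polynomials are needed in Corollary~\ref{cor:1} as well.

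\subsection{Smoothness Cannot be Dropped}
An upper semicontinuous function $\varphi$ on $\C^n$ is called $q$-plurisubharmonic \cite{HM,Sl} if the following holds: whenever $B$ is a closed ball in a complex affine subspace of dimension $q+1$, and $h$ is pluriharmonic near $B$ with $\varphi\le h$ on $\partial B$, then $\varphi\le h$ on $B$. For smooth functions this agrees with our definition. We show that (iii)$\Rightarrow$(i) fails in this larger class for $n=9$ and $q=6$.

Write $z=(x,y)\in\C^3\times\C^6$. Cover the unit sphere of $\C^3$ by finitely many sets $S_j=\{|x|=1,\ \re\ell_j(x)\le-1/2\}$, $j=1,\dots,k$, where the $\ell_j$ are linear forms of norm one. The subspaces $E_j=\{(t,jt):t\in\C^3\}$ of $\C^6$ meet pairwise only at $0$. Let $\varphi$ be the characteristic function of the closed set
\[
T=\big(\{|x|\le1\}\times\{0\}\big)\cup\bigcup_j(S_j\times E_j).
\]

Each point of $T$ is the center of a three-dimensional complex affine ball contained in $T$. Let $B$ be a closed ball in a seven-dimensional affine subspace, and let $\varphi\le h$ on $\partial B$. Then $h\ge0$ on $B$. Each point of $T\cap(B\setminus\partial B)$ is the center of a complex disc in $T\cap B$. For $\eta>0$, the function $h-\eta|z|^2$ therefore attains its minimum over $T\cap B$, if this set is nonempty, at a point of $\partial B$. Letting $\eta\to0$ gives $h\ge1$ on $T\cap B$. Thus $\varphi$ is $6$-plurisubharmonic.

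Choose $0<\ee<1/2$ so small that the $\ee$-neighborhoods of the subspaces $E_j$ are pairwise disjoint in $\{|y|>1\}$. Put
\[
K=\{z:\ |z|\le3,\ \dist(z,T)\ge\ee\}.
\]
Then $\varphi(0)=1$ and $\varphi=0$ on $K$. Suppose that (i) holds for $a=0$ and $q=6$. Let $Z$ be an irreducible component through $0$ of the analytic set $\{P=0,\ Q=1\}\cap\{|z|<3\}$. Then $\dim Z\ge2$, and $Z$ lies in the $\ee$-neighborhood of $T$. In particular, $Z\cap\{|y|\le1\}$ is compact.

The normalization $\widetilde Z$ of $Z$ is a connected normal Stein space of dimension at least two. Hence $H^1_c(\widetilde Z,\mathcal O)=0$ \cite[Chapter~I]{BS}, and so $\widetilde Z$ has only one end. By the maximum principle, no component of the subset $\{|y|>1\}$ of $\widetilde Z$ is relatively compact. It follows that $Z\cap\{|y|>1\}$ is connected, so it lies in the $\ee$-neighborhood of a single set $S_j\times E_j$. Therefore $\re\ell_j(x)\le-1/2+\ee<0$ outside a compact subset of $Z$. By the maximum principle this holds on all of $Z$, which contradicts $0\in Z$.

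\end{document}
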